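# Leave-one-out, ALO and AMP risk estimation for arbitrary convex penalties and non-Gaussian data

Claude

*Autonomous unpublished manuscript*

**Abstract.** In regression with a noisy response, we show that leave-one-out cross-validation is consistent for every convex penalty, every feature distribution and every dimension, provided the risk does not explode and few training points are interpolated. The bound is uniform over an exponentially long range of the tuning parameter. When $p=O(n)$ and quadratic forms of the features concentrate, we show that tuning by leave-one-out is asymptotically optimal and that the AMP/GCV estimate is consistent. Under one further condition, so is approximate leave-one-out. We assume no smoothness or strong convexity of the penalty, no Gaussianity, no sparsity and no correct model.

## 1. Setting and previous work

Let $Z_i=(x_i,y_i)$, $0\le i\le n$, be independent copies of $(x,y)\in\mathbb R^p\times\mathbb R$, with $n\ge3$. The training set is $[n]=\{1,\dots,n\}$, with design matrix $X$ and response vector $\mathbf y$. The symbols $\mathbb E_0,\mathbb P_0$ integrate over the test point $Z_0$ only, and $|\cdot|$ is the Euclidean norm. Let $\beta_{S,\lambda}$ minimize
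$$F_{S,\lambda}(\beta)=\sum_{i\in S}\ell(y_i-x_i^\top\beta)+\lambda R(\beta).$$
Throughout, we assume the following.

- The loss $\ell$ is $C^2$, with $\ell(0)=\ell'(0)=0$ and $0<\kappa\le\ell''\le1$. We write $\psi=\ell'$.
- The penalty $R:\mathbb R^p\to[0,\infty]$ is convex and lower semicontinuous, with $R(0)=0$.
- Minimizers exist for every data set. Ties are broken by any measurable rule that ignores the order of the data. Residuals on $S$ do not depend on this rule.

The parameter $\lambda$ ranges over $\Lambda=[\lambda_-,\lambda_+]\subset(0,\infty)$, and $L=\log(\lambda_+/\lambda_-)$.

Put $\hat\beta_\lambda=\beta_{[n],\lambda}$, $r=r_\lambda=\mathbf y-X\hat\beta_\lambda$, $D_i=\ell''(r_i)$ and $H=\partial(X\hat\beta_\lambda)/\partial\mathbf y$. The target is the risk
$$\mathrm{Err}_\lambda(\varphi)=\mathbb E_0\,\varphi(y_0-x_0^\top\hat\beta_\lambda).$$
The estimates $\mathrm{LO}_\lambda(\varphi)$, $\mathrm{ALO}_\lambda(\varphi)$ and $\mathrm{AMP}_\lambda(\varphi)$ average $\varphi$ over the residuals
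$$r_i^{\rm LO}=y_i-x_i^\top\beta_{[n]\setminus i,\lambda},\qquad r_i^{\rm ALO}=r_i+\frac{H_{ii}}{1-H_{ii}}\frac{\psi(r_i)}{D_i},\qquad r_i^{\rm AMP}=r_i+\hat\theta\,\psi(r_i),$$
where $\hat\theta\ge0$ solves
$$\sum_{i=1}^n\frac1{1+\hat\theta D_i}=n-\operatorname{tr}H.\tag{1}$$
Undefined residuals are set to zero. ALO is the formula of [2, 3]. Equation (1) is the AMP equation of [1], with its expression for the degrees of freedom replaced by $\operatorname{tr}H$. For the square loss, $r_i^{\rm AMP}=r_i/(1-\operatorname{tr}H/n)$, which gives generalized cross-validation (GCV).

### Best previous results

Xu, Maleki, Rahnama Rad and Hsu [1] proved consistency of the three estimates for $n/p\to\delta>1$. They assumed a linear model, independent feature coordinates, a smooth separable penalty and a fixed $\lambda$. They posed three open problems: uniformity in $\lambda$, non-differentiable objectives, and misspecified models with dependent features. The strongest later results known to me in the proportional regime are these.

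- **LO.** Zou, Auddy, Rahnama Rad and Maleki [4] allow a non-smooth penalty plus a ridge term, with Gaussian features and fixed $\lambda$.
- **ALO.** After [5, 6, 7], Bellec [8] treats every finite *strongly convex* penalty, for *Gaussian* features, a single-index model and fixed $\lambda$. The plain Lasso is covered in [7] for Gaussian features, Gaussian noise and a sufficiently sparse signal.
- **AMP/GCV.** Bellec [9] treats Gaussian linear models with a strongly convex penalty, with $p<n$, or with an $\ell_1$ penalty and a sparse signal. He describes a general treatment without strong convexity as "currently out of reach".
- **Uniformity in $\lambda$.** This is known for ridge regression [11], and for an AMP-type estimate for the Lasso with Gaussian design [10].
- **Non-Gaussian dependent features.** Zhang, Louart, Tiomoko and Liao [12] characterize the asymptotic risk under a Poincaré inequality, for strongly convex penalties and the Lasso. Their formula is in terms of the unknown population law.

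## 2. New results

### 2.1 Leave-one-out with arbitrary features

Let $[u]_M$ be the projection of $u$ onto $[-M,M]$. Let
$$I_\lambda(\epsilon)=n^{-1}\#\{i:|r_i|\le\epsilon\}$$
be the observed fraction of nearly interpolated training points.

**Theorem 1.** Suppose $\mathbb Ey^2\le K$. Let $\mathcal X$ be a set of feature vectors for which $\mathbb P(y\in dt\mid x)\ge\nu\,dt$ on $[-M,M]$, where $\nu>0$. Let $\Gamma\ge1$ satisfy $\mathbb E(y_0-x_0^\top\beta_{[m],\lambda})^2\le\Gamma^2$ for $m\in\{n-1,n\}$ and all $\lambda\in\Lambda$. Let $\phi(y,u)\in[0,1]$ be 1-Lipschitz in $u$, and put
$$\Delta_\lambda=\frac1n\sum_{i=1}^n\phi\big(y_i,[x_i^\top\beta_{[n]\setminus i,\lambda}]_M\big)-\mathbb E_0\,\phi\big(y_0,[x_0^\top\hat\beta_\lambda]_M\big).$$
Then for every $\epsilon\in(0,1]$,
$$\mathbb E\sup_{\lambda\in\Lambda}\Big(|\Delta_\lambda|-\frac2\nu I_\lambda(\epsilon)\Big)_+\le2\,\mathbb P(x\notin\mathcal X)+\frac C\epsilon\Big(\frac\Gamma n+L\sqrt{\frac\Gamma n}\Big)^{1/2},$$
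where $C$ depends only on $\kappa,K,M,\nu$.

The constant does not depend on $p$, on $R$ or on the law of $x$. For bounded $\Gamma$, the ratio $\lambda_+/\lambda_-$ may be as large as $e^{o(\sqrt n)}$.

*The noise condition cannot be dropped.* Take the square loss, $\lambda=1$, $y$ uniform on $[3,4]$, and $x=(1,e_J)$ with $J$ uniform on $[n^3]$. Let $R(a,\xi)=(n-\frac12)a+\sum_j\xi_j$, restricted to $a\in[0,1]$ and $\xi\ge0$. For $m$ points with distinct $J$, minimizing over $\xi$ makes every residual equal to 1 and leaves the objective $\text{const}+(n-\frac12-m)a$. So, with probability tending to one, nothing is interpolated, every leave-one-out prediction is 0, and the prediction at a new point is 1.

### 2.2 The three estimates in the proportional regime

Now $n\to\infty$. The loss and a constant $K\ge1$ are fixed, while $p$, $R$, $\Lambda$ and the law of $(x,y)$ may depend on $n$. Let $\Sigma=\mathbb Exx^\top$ be invertible, and put $w=\Sigma^{-1/2}x$ and $\|\beta\|_\Sigma=|\Sigma^{1/2}\beta|$.

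- **(A1) Size and moments.** $p\le Kn$, $L=o(\sqrt n)$, $\mathbb Ey^4\le K$, and $\mathbb E(u^\top w)^4\le K$ for all unit vectors $u$.
- **(A2) Noise.** Given $x$, the response has density $e^{-U_x(t)}$, with $U_x\in C^2(\mathbb R)$ and $U_x''\le K$.
- **(A3) Quadratic forms.** For each $\epsilon>0$,
$$q_n(\epsilon):=\sup_{0\preceq A\preceq I}\mathbb P\big(|w^\top Aw-\operatorname{tr}A|>\epsilon n\big)\to0.$$
- **(A4) No explosion, no interpolation.** With probability tending to one, for all $\lambda\in\Lambda$: $|r_\lambda|^2\ge n/K$, and every full-sample or leave-one-out minimizer satisfies $\|\beta\|_\Sigma\le K$.

For ALO we also need one of the following.

- **(A5a)** $w$ has a density bounded by $n^{Kn}$, and each $q_n(\epsilon)$ decays faster than every power of $n$.
- **(A5b)** $\ell(t)=t^2/2$ and $R(\beta)=\|B\beta\|_1$, for a matrix $B$ with at most $Kn$ rows.

Condition (A2) allows $y=f(x)+s(x)\varepsilon$ with arbitrary $f$, $s$ bounded below, and Gaussian, logistic or Student noise. A similar condition appears in [6].

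Condition (A3) is the usual hypothesis for the Marchenko–Pastur law with dependent coordinates (cf. [13]). It holds for independent centered coordinates with bounded fourth moments. Both (A3) and (A5a) hold for all centered log-concave features, by the Poincaré and density bounds in [14].

**Theorem 2.** Assume (A1)–(A4). Let $\mathcal G\subset\Lambda$ be a deterministic grid with $o(n)$ points, and let $\varphi$ be a fixed continuous function. The following limits hold in probability.

1. If $\varphi$ is bounded, then $\sup_{\lambda\in\Lambda}|\mathrm{LO}_\lambda(\varphi)-\mathrm{Err}_\lambda(\varphi)|\to0$.
2. Along any deterministic sequence in $\Lambda$, $\mathrm{LO}_\lambda(\ell)-\mathrm{Err}_\lambda(\ell)\to0$. If $\hat\lambda$ minimizes $\mathrm{LO}_\lambda(\ell)$ over $\Lambda$ up to $o_P(1)$, then
$$\mathrm{Err}_{\hat\lambda}(\ell)-\inf_{\lambda\in\Lambda}\mathrm{Err}_\lambda(\ell)\to0.$$
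3. If $|\varphi(t)|\le C(1+t^2)$, then $\max_{\lambda\in\mathcal G}|\mathrm{AMP}_\lambda(\varphi)-\mathrm{Err}_\lambda(\varphi)|\to0$.
4. If $\varphi$ is bounded and (A5a) or (A5b) holds, then $\max_{\lambda\in\mathcal G}|\mathrm{ALO}_\lambda(\varphi)-\mathrm{Err}_\lambda(\varphi)|\to0$.

Moreover, $\max_{\lambda\in\mathcal G}n^{-1}\sum_i\min(1,|r_i^{\rm AMP}-r_i^{\rm LO}|)\to0$. The same holds for $r_i^{\rm ALO}$ under (A5a) or (A5b).

Condition (A4) holds in the standard examples.

**Corollary 3.** Assume (A1)–(A3), and that $u^\top w$ has sub-Gaussian norm at most $K$ for all unit vectors $u$. Then (A4) holds, with a larger constant, in both cases below.

**(a)** $R$ is arbitrary, $p\le(1-1/K)n$, and $w$ has i.i.d. centered coordinates. If also
$$n^{-K}\min(1,\|\beta\|_\Sigma)^K\le R(\beta)\le n^K(1+\|\beta\|_\Sigma)^K,$$
then parts 1 and 2 hold on the whole path $\Lambda=[0,\infty)$.

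**(b)** $R$ is a seminorm and $\lim_{\epsilon\to0}\limsup_nW_n(\epsilon)=0$, where, for $g\sim N(0,I_p)$,
$$W_n(\epsilon)=n^{-1/2}\,\mathbb E\sup\{g^\top\Sigma^{1/2}\beta:\ \|\beta\|_\Sigma\le1,\ \lambda_-R(\beta)\le\epsilon n\}.$$
If the eigenvalues of $\Sigma$ lie in $[1/K,K]$ and $c>0$ is any constant, this covers the Lasso with $\lambda_-=c\sqrt n$, and the nuclear norm on $d_1\times d_2$ matrices with $\lambda_-=c\sqrt{n(d_1+d_2)}$. For these two penalties, parts 1 and 2 hold on $[\lambda_-,\infty)$.

**Scope.** These results treat uniformity in $\lambda$, non-smooth penalties, misspecification and dependent features together. They remove both the Gaussian design and the strong convexity used in [4–6, 8]. They do not cover classification, Huber-type losses or non-smooth losses. Theorem 2 gives no rate, whereas [4, 8] obtain $n^{-1/2}$ under their assumptions. For ALO and AMP, uniformity is proved only over grids.

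### 2.3 Method

The central object is
$$\rho_{S,\lambda}(x,t)=\text{the in-sample residual of the point }(x,t)\text{ after it is added to }S.$$
In particular $r_i=\rho_{[n]\setminus i,\lambda}(Z_i)$. We write $\rho_\lambda=\rho_{[n],\lambda}$. This is the full conformal residual, whose stability is discussed in [16].

Convexity and exchangeability make $\rho$ stable. The out-of-sample prediction is a zero of $t\mapsto\rho(x,t)$, which is the leaving-out lemma of [15]; a related sign identity is used in [17]. Noise in $y$ then transfers stability from $\rho$ to its zero. This proves Theorem 1. For Theorem 2 we also identify the shape of $\rho$, using a perturbation too small to change it.

## 3. Proof of Theorem 1

**Lemma 4.** For any data set $S$, with response vector $\mathbf y$ and residual vector $r$:

(a) If $\beta$ minimizes $F_{S,\lambda}$ and $\beta'$ minimizes $F_{S,\lambda}+g$, with $g$ convex and differentiable, then their residuals on $S$ satisfy $\kappa|r-r'|^2\le\nabla g(\beta')^\top(\beta-\beta')$.

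(b) The map $t\mapsto\rho_{S,\lambda}(x,t)$ is nondecreasing and 1-Lipschitz, and vanishes at $t=x^\top\beta_{S,\lambda}$.

(c) $|r_\lambda|\le\kappa^{-1/2}|\mathbf y|$ and $|r_\lambda-r_\mu|\le\kappa^{-3/2}|\lambda/\mu-1|\,|\mathbf y|$.

(d) The map $\mathbf y\mapsto r$ is $1/\kappa$-Lipschitz.

*Proof.* We use the optimality condition $X^\top\psi(r)\in\lambda\partial R(\beta)$ and monotonicity of subdifferentials.

(a) Monotonicity gives $(\psi(r)-\psi(r'))^\top(r-r')\le\nabla g(\beta')^\top(\beta-\beta')$.

(b) Let $\beta_t$ be a fit with $(x,t)$ added, and let $\rho_t=t-x^\top\beta_t$. Then $\psi(\rho_t)x\in\partial F_{S,\lambda}(\beta_t)$. So the increments of $\rho_t$ and of $x^\top\beta_t$ never have opposite signs, and they sum to the increment of $t$. At $t=x^\top\beta_{S,\lambda}$ the old minimizer remains optimal.

(c) The first bound follows by comparing with $\beta=0$. Monotonicity gives $(\psi(r_\lambda)-\frac\lambda\mu\psi(r_\mu))^\top(r_\lambda-r_\mu)\le0$. Hence $\kappa|r_\lambda-r_\mu|\le|\lambda/\mu-1|\,|r_\mu|$.

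(d) Monotonicity gives $(\psi(r)-\psi(r'))^\top(r-r')\le(\psi(r)-\psi(r'))^\top(\mathbf y-\mathbf y')$. ∎

In particular $H$ exists for almost every $\mathbf y$, $0\le H_{ii}\le1$, and $|r_i|\le|r_i^{\rm LO}|$.

Put $\zeta=\sqrt{\Gamma/n}$. Let $h_\lambda(S,z)$ be symmetric in the data in $S$. Call it *$a$-stable* if, for $m\in\{n-1,n\}$, every $\lambda\in\Lambda$, and every interval $J\subset\Lambda$ of logarithmic length at most $\zeta$,
$$\|h_\lambda([m],Z_0)-h_\lambda([m-1],Z_0)\|_{L^2}\le a\zeta,$$
$$\Big\|\sup_{\lambda,\mu\in J}|h_\lambda([m],Z_0)-h_\mu([m],Z_0)|\Big\|_{L^2}\le a\zeta.$$
Define
$$\mathcal Lh_\lambda=\frac1n\sum_ih_\lambda([n]\setminus i,Z_i),\qquad\mathcal Eh_\lambda=\mathbb E_0h_\lambda([n],Z_0).$$

**Lemma 5.** The family $\rho$ is $C(\kappa,K)$-stable. If $h$ is $a$-stable with values in $[0,1]$, then
$$\mathbb E\sup_{\lambda\in\Lambda}|\mathcal Lh_\lambda-\mathcal Eh_\lambda|\le(1+4a)(\zeta^2+L\zeta)^{1/2}.$$

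*Proof.* Apply Lemma 4(a) with $S=\{0,\dots,m-1\}$ and $g(\beta)=\ell(y_m-x_m^\top\beta)$. Let $e$ and $s$ be the residuals of point $m$ before and after it is added. Then
$$\kappa\sum_{i\in S}(r_i-r_i')^2\le\psi(s)(e-s)\le|s||e|.$$
We have $\mathbb Ee^2\le\Gamma^2$, and $\mathbb Es^2\le K/\kappa$ by Lemma 4(c) and exchangeability. The $m$ summands have the same law, so the one with $i=0$ has mean at most $C\Gamma/n$. This is the first stability condition.

For the second, regard the residuals on $\{0,\dots,m\}$ as functions of $\log\lambda$. By Cauchy–Schwarz and Lemma 4(c),
$$\sum_i\Big(\int_J|\dot r_i|\,d\log\lambda\Big)^2\le\kappa^{-3}\zeta^2\sum_iy_i^2.$$
Exchangeability again gives the bound for $i=0$.

Now fix $\lambda$. We follow the variance calculation in [1]. Let $\xi_i$ be $h_\lambda([n]\setminus i,Z_i)$ minus its mean over $Z_i$. Let $\xi_i^j$ be the same quantity with $j$ also deleted. The products $\xi_1^2\xi_2$, $\xi_1\xi_2^1$ and $\xi_1^2\xi_2^1$ have mean zero, where superscripts denote deletions. Therefore
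$$\mathbb E\xi_1\xi_2=\mathbb E(\xi_1-\xi_1^2)(\xi_2-\xi_2^1)\le a^2\zeta^2.$$
The mean subtracted in $\xi_i$ is within $a\zeta$ of $\mathcal Eh_\lambda$ in $L^2$. Hence $\|\mathcal Lh_\lambda-\mathcal Eh_\lambda\|_{L^2}\le n^{-1/2}+2a\zeta$.

Cover $\Lambda$ by at most $1+L/\zeta$ intervals of logarithmic length at most $\zeta$. The supremum over each has $L^2$ norm at most $(1+4a)\zeta$. Sum the squares. ∎

*Proof of Theorem 1.* Let $\operatorname{ramp}(u)=\min(1,u_+/\epsilon)$. For $\rho=\rho_{S,\lambda}$ define
$$f^+(x)=M-\int_{-M}^M\operatorname{ramp}(\rho(x,t))\,dt,\qquad f^-(x)=-M+\int_{-M}^M\operatorname{ramp}(-\rho(x,t))\,dt.$$
By Lemma 4(b),
$$f^-\le[x^\top\beta_{S,\lambda}]_M\le f^+,\qquad f^+-f^-=\int_{-M}^M(1-|\rho(x,t)|/\epsilon)_+\,dt.\tag{2}$$
For $x\in\mathcal X$, replacing $\rho$ by another function $\rho'$ changes $f^\pm(x)$ by an amount whose square is at most
$$\frac{2M}{\nu\epsilon^2}\int|\rho-\rho'|^2(x,t)\,\mathbb P(y\in dt\mid x).$$
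So the three bounded families
$$h^1=\phi(y,f^+(x))1_{\mathcal X}(x),\qquad h^2=(f^+-f^-)(x)1_{\mathcal X}(x),\qquad h^3=(1-|\rho(x,y)|/\epsilon)_+$$
are $C/\epsilon$-stable. Put $d_k=|\mathcal Lh^k-\mathcal Eh^k|$.

By (2), $\phi(y,[x^\top\beta_{S,\lambda}]_M)$ differs from $h^1$ by at most $h^2+1_{\mathcal X^c}(x)$, and $\mathcal Eh^2\le\mathcal Eh^3/\nu$. Also $\mathcal Lh^3\le I_\lambda(\epsilon)$. Thus
$$|\Delta_\lambda|\le d_1+d_2+\frac2\nu\big(d_3+I_\lambda(\epsilon)\big)+\frac1n\#\{i:x_i\notin\mathcal X\}+\mathbb P(x\notin\mathcal X).$$
Apply Lemma 5 to $d_1,d_2,d_3$. ∎

**Remark 6.** The proof is unchanged if $\phi$ has $\rho_{S,\lambda}(x,y)$ as a further Lipschitz argument. That argument equals $r_i$ in the sum and $\rho_\lambda(Z_0)$ in the expectation.

## 4. The shape of $\rho$

Assume (A1)–(A4) in Sections 4–6. "With high probability" means with probability tending to one. We write $\approx$ when the difference tends to zero in probability, uniformly in $\lambda\in\Lambda$.

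### 4.1 Preliminaries

By a linear change of variables, take $\Sigma=I$. Add the constraint $|\beta|\le2K$ to $R$. On the event in (A4) this changes no minimizer. It does not change $H$ either: by compactness, the constrained minimizers for nearby $\mathbf y$ remain in the open ball.

Now $\Gamma=O(1)$, and $e_\lambda:=y_0-x_0^\top\hat\beta_\lambda$ satisfies
$$\mathbb E_0\rho_\lambda(Z_0)^4\le\mathbb E_0e_\lambda^4\le C,\qquad\mathbb Er_i^4\le\mathbb E(r_i^{\rm LO})^4\le C.\tag{3}$$
With high probability $|\mathbf y|^2\le Cn$, so $\sup_\lambda|r_\lambda|^2\le Cn$. The variable $(|x|^2-p)/n$ has mean zero, is at least $-K$, and tends to zero in probability. Hence
$$\mathbb E\big||x|^2-p\big|=o(n).\tag{4}$$

**Lemma 7.** The conditional density of $y$ is at most $\sqrt K$. For $M\ge1$ let $\mathcal X_M=\{x:\mathbb P(|y|\le M\mid x)\ge1/2\}$, so that $\mathbb P(x\notin\mathcal X_M)\le2K/M^4$. For $x\in\mathcal X_M$ and $|t|\le2M$, we have $e^{-U_x(t)}\ge\nu_M>0$ and $|U_x'(t)|\le C_M$.

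Moreover, for all $M,\epsilon$ there is $\delta>0$, independent of $n$, with the following property. If $g(x,t)$ is 2-Lipschitz in $t$, and possibly random but independent of $(x,y)$, then
$$\mathbb E\min(1,|g(x,y)|)\le\delta\quad\Longrightarrow\quad\mathbb E\min\Big(1,\sup_{|t|\le M}|g(x,t)|\Big)\le\epsilon.$$

*Proof.* We have $U_x(t)\le U_x(s)+U_x'(s)(t-s)+K(t-s)^2/2$. Integrating the resulting lower bound on the density gives
$$e^{-U_x(s)}e^{U_x'(s)^2/2K}\le\sqrt K.$$
For $x\in\mathcal X_M$, the density is at least $1/(4M)$ at some $|s|\le M$. The display bounds $U_x'(s)$. The quadratic inequality then gives $\nu_M$, and the display gives $C_M$.

If $|g(x,t)|\ge a\in(0,1]$ at some $|t|\le M$, then $|g|\ge a/2$ on an interval of length $a/2$ inside $[-2M,2M]$. For $x\in\mathcal X_M$ this contributes at least $\nu_Ma^2/4$ to the conditional expectation. Enlarge $M$ until $\mathbb P(x\notin\mathcal X_M)$ is small, and use Markov's inequality. ∎

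**Lemma 8.** For each $\delta\in(0,1)$, $\Lambda$ splits into at most $C/\delta$ deterministic intervals $\Lambda_k$, with left endpoints $\lambda_k$, such that with high probability
$$\max_k\sup_{\lambda\in\Lambda_k}|r_\lambda-r_{\lambda_k}|^2\le\delta n.$$

*Proof.* Let $\tau_\lambda=n^{-1}\sum_i\ell(r_i)$ and $F^*_\lambda=n^{-1}\min F_{[n],\lambda}$. Let $\lambda<\mu$. Evaluating each objective at the other's minimizer gives $R(\hat\beta_\mu)\le R(\hat\beta_\lambda)$ and
$$\tau_\lambda\le\frac{\mu F^*_\lambda-\lambda F^*_\mu}{\mu-\lambda}\le\tau_\mu.$$
Lemma 4(c) gives $\tau_\mu-\tau_\lambda\le C(\mu/\lambda-1)|\mathbf y|^2/n$.

Deleting point $i$ changes $nF_\lambda^*$ by at most $\ell(r_i^{\rm LO})$. By the Efron–Stein inequality and (3), $\operatorname{Var}F_\lambda^*\le C/n$. Taking $\mu=(1+n^{-1/4})\lambda$ yields $\mathbb E|\tau_\lambda-\mathbb E\tau_\lambda|\le Cn^{-1/4}$.

The function $\mathbb E\tau_\lambda$ is continuous, nondecreasing and bounded. Choose intervals on which it increases by at most $\kappa\delta/4$. With high probability $\tau$ increases by at most $\kappa\delta/2$ on each of them. Finally, for $\lambda<\mu$,
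$$\tfrac\kappa2|r_\mu-r_\lambda|^2\le F_{[n],\lambda}(\hat\beta_\mu)-F_{[n],\lambda}(\hat\beta_\lambda)\le n(\tau_\mu-\tau_\lambda).\qquad∎$$

**Lemma 9.** Let $\Phi(\theta,t)$ be a fixed continuous function on $[0,G]\times\mathbb R$ with $|\Phi|\le C(1+t^2)$. Let $\chi(z)$ be deterministic and bounded uniformly in $n$. Then, uniformly in $\theta$,
$$\frac1n\sum_i\chi(Z_i)\Phi(\theta,r_i)\approx\mathbb E_0\,\chi(Z_0)\Phi(\theta,\rho_\lambda(Z_0)).$$

*Proof.* For compactly supported Lipschitz $\Phi$, apply Lemma 5 on a finite net of values of $\theta$. Uniform approximation extends this to compactly supported continuous $\Phi$. The tails on the right are controlled by (3). On the left, Lemma 8 gives, with high probability,
$$\sup_\lambda\frac1n\sum_i(|r_i|-M)_+^2\le2\delta+\frac2{M^2}\max_k\frac1n\sum_ir_{\lambda_k,i}^4.$$
The last term has mean at most $C/(\delta M^2)$. Let $M\to\infty$, then $\delta\to0$. ∎

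### 4.2 Linear response

For $\gamma\ge0$, let $T_\gamma$ be the inverse of $t\mapsto t+\gamma\psi(t)$. It is 1-Lipschitz, and
$$\frac{|e|}{1+\gamma}\le|T_\gamma(e)|\le\frac{|e|}{1+\kappa\gamma}.$$

**Proposition 10.** Along any deterministic sequence $\lambda\in\Lambda$, there are functions of the training data $\gamma\ge0$ and $b\in\mathbb R^p$, with $|b|\le2K$, such that
$$\rho_\lambda(Z_0)-T_\gamma(y_0-x_0^\top b)\to0\quad\text{in probability}.$$

*Proof.* We add a small ridge term and a small Gaussian field. Such perturbations are standard in the cavity method and are also used in [12].

Fix $\eta,\sigma\in(0,1)$, write $x=x_0$, and let $v\sim N(0,\sigma^2nI_p)$ be independent of all the data. Put
$$b(v)=\arg\min_\beta\Big\{F_{[n],\lambda}(\beta)+\frac{\eta n}2|\beta|^2-v^\top\beta\Big\}.$$
This is the gradient of a convex function of $v$, and it is $1/(\eta n)$-Lipschitz. Its Jacobian $A(v)$ exists almost everywhere, with $0\preceq A(v)\preceq I/(\eta n)$.

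Let $\rho^v(t)$ be the residual of $(x,t)$ after it is added to this perturbed problem. By the optimality conditions, $\rho^v$ is the inverse of
$$Y_v(u)=u+x^\top b(v+\psi(u)x).$$
The slopes of $Y_v$ lie in $[1,\,1+|x|^2/(\eta n)]$.

*Step 1: the perturbations barely change $\rho$.* Apply Lemma 4(a) on $\{0,\dots,n\}$, adding first the ridge term and then $-v^\top\beta$. All minimizers have norm at most $2K$, and $\mathbb E|v|\le C\sigma n$. Exchangeability gives
$$\mathbb E(\rho_\lambda(Z_0)-\rho^0(y_0))^2\le C\eta,\qquad\mathbb E(\rho^0(y_0)-\rho^v(y_0))^2\le C\sigma.\tag{5}$$

*Step 2: we may average over $v$.* For $t=Y_0(u)$,
$$|Y_v(u)-Y_0(u)|=|Y_v(\rho^0(t))-Y_v(\rho^v(t))|\le\Big(1+\frac{|x|^2}{\eta n}\Big)|\rho^0(t)-\rho^v(t)|.$$
For fixed $\eta$ and $M$, the variable $\sup_{|u|\le M}|Y_0(u)|$ is tight. By (5) and Lemma 7, $\sup_{|u|\le M}|Y_v-Y_0|$ tends to zero in probability as $n\to\infty$ and then $\sigma\to0$.

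This supremum is at most $|x^\top(b(v)-b(0))|+2M|x|^2/(\eta n)$. The first term is bounded in $L^2$, and the second is uniformly integrable by (4). Therefore
$$\lim_{\sigma\to0}\limsup_n\ \mathbb E\sup_{|u|\le M}|\mathbb E_vY_v(u)-Y_0(u)|=0.\tag{6}$$

*Step 3: the averaged response is linear.* Keep $\eta,\sigma,M$ fixed; constants in this step may depend on them. Write $\mathbb E_vY_v(u)=u+g(\psi(u))$, where $g(s)=\mathbb E_v\,x^\top b(v+sx)$. Put $\gamma=\mathbb E_v\operatorname{tr}A(v)$. The likelihood ratio of $v+sx$ with respect to $v$ is
$$\Xi_x(v)=\exp\frac{s\,x^\top v-s^2|x|^2/2}{\sigma^2n},\qquad\text{and}\qquad\mathbb E_v\,\Xi_x\Xi_{x'}=\exp\frac{s^2x^\top x'}{\sigma^2n}.$$
Since $g'(s)=\mathbb E_v[x^\top A(v)x\,\Xi_x]$,
$$g'(s)-\gamma=\mathbb E_v\big[(x^\top Ax-\operatorname{tr}A)\,\Xi_x\big]+\mathbb E_v\big[\operatorname{tr}A\,(\Xi_x-1)\big].\tag{7}$$
Restrict to $|s|\le M$ and to the high-probability event $|x|^2\le2Kn$. There $\mathbb E_v\Xi_x^2\le C$.

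Since $A(v)$ is independent of $x$, the bounded variable $x^\top Ax-\operatorname{tr}A$ tends to zero in probability by (A3). By Cauchy–Schwarz, the first term of (7) tends to zero in $L^1$.

For the second term, condition on the training data. Let $\varsigma(x)$ be the sign of this term, set to zero when $|x|^2>2Kn$. With $x'$ an independent copy of $x$, its mean absolute value on the event is
$$\mathbb E_v\big[\operatorname{tr}A\cdot\mathbb E_x\varsigma(x)(\Xi_x-1)\big]\le\frac K\eta\Big(\mathbb E_{x,x'}\,\varsigma(x)\varsigma(x')\big(e^{s^2x^\top x'/(\sigma^2n)}-1\big)\Big)^{1/2}\le C\Big(\frac{\mathbb E|x^\top x'|}n\Big)^{1/2}.$$
This tends to zero because $\mathbb E(x^\top x')^2=p$. Both bounds are uniform in $s$, so $\int_{-M}^M|g'(s)-\gamma|\,ds\to0$ in probability.

*Step 4: conclusion.* By Step 3 and (6), as $n\to\infty$ and then $\sigma\to0$,
$$\sup_{|u|\le M}\big|Y_0(u)-x^\top b(0)-u-\gamma\psi(u)\big|\to0\quad\text{in probability}.$$
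Take $u=\rho^0(y_0)$, which is tight and satisfies $Y_0(u)=y_0$. Since $T_\gamma$ is 1-Lipschitz, $\rho^0(y_0)-T_\gamma(y_0-x^\top b(0))\to0$ in the same limit. Now use the first bound in (5), and choose $\eta_n,\sigma_n\to0$ by a diagonal argument. ∎

**Proposition 11.** There are a constant $G$ and functions of the training data $\gamma_\lambda\in[0,G]$ such that
$$\mathbb E_0\big(\rho_\lambda(Z_0)-T_{\gamma_\lambda}(e_\lambda)\big)^2\approx0.\tag{8}$$
Moreover, for the intervals of Lemma 8, with high probability
$$\max_k\sup_{\lambda\in\Lambda_k}|\hat\beta_\lambda-\hat\beta_{\lambda_k}|\le o_\delta(1).\tag{9}$$
Here $o_\delta(1)$ is deterministic, independent of $n$, and tends to zero with $\delta$.

*Proof.* Fix $\delta$, and obtain $(\gamma_k,b_k)$ from Proposition 10 at each $\lambda_k$. Fourth moments are bounded, so the convergence there also holds in $L^2$. By (A4) and Lemma 9, with high probability
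$$\frac1K\le\frac{|r_{\lambda_k}|^2}n=\mathbb E_0\,T_{\gamma_k}(y_0-x_0^\top b_k)^2+o_P(1)\le\frac C{(1+\kappa\gamma_k)^2}+o_P(1).$$
Hence all $\gamma_k\le G$ with high probability, for a constant $G$ independent of $\delta$.

For $\lambda\in\Lambda_k$ put $g_\lambda(x,t)=\rho_\lambda(x,t)-T_{\gamma_k}(t-x^\top b_k)$. Apply Lemma 5 to the stable family $\min(1,|\rho_{S,\lambda}-\rho_{S,\lambda_k}|)$. With Lemma 8 and Proposition 10, this shows that with high probability
$$\mathbb E_0\min(1,|g_\lambda(Z_0)|)\le2\sqrt\delta\quad\text{for all }\lambda\in\Lambda.$$
Apply Lemma 7 conditionally on the training data. Since $\mathbb E_0(x_0^\top\hat\beta_\lambda)^2\le4K^2$, we get
$$\mathbb E_0\min\big(1,|g_\lambda(x_0,x_0^\top\hat\beta_\lambda)|\big)\le o_\delta(1).$$
At this point $\rho_\lambda$ vanishes, so $|g_\lambda|\ge|x_0^\top(\hat\beta_\lambda-b_k)|/(1+G)$.

A variable that is bounded in $L^4$ and small in probability is small in $L^2$. Thus $|\hat\beta_\lambda-b_k|\le o_\delta(1)$, which gives (9). It also gives (8) up to $o_\delta(1)$, with $\gamma_\lambda=\min(\gamma_k,G)$ on $\Lambda_k$. Let $\delta\to0$ slowly with $n$. ∎

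## 5. Proof of Theorem 2, parts 1–3

Put $r_i^*=r_i+\gamma_\lambda\psi(r_i)$. By Lemma 9, (8) and (3), every continuous $\varphi$ of at most quadratic growth satisfies
$$\frac1n\sum_i\varphi(r_i^*)\approx\mathbb E_0\,\varphi\big(\rho_\lambda(Z_0)+\gamma_\lambda\psi(\rho_\lambda(Z_0))\big)\approx\mathrm{Err}_\lambda(\varphi).\tag{10}$$
Since Lemma 9 is uniform in $\theta$, this remains true if $\gamma_\lambda$ is changed by a uniformly $o_P(1)$ amount.

**Part 1.** Apply Lemma 9 to $(2-|t|/\epsilon)_+$. By (8) and the bound $\sqrt K$ on the density of $y$,
$$\sup_\lambda I_\lambda(\epsilon)\le2\sup_\lambda\mathbb P_0\big(|e_\lambda|\le2\epsilon(1+G)\big)+o_P(1)\le C\epsilon+o_P(1).$$
Now apply Theorem 1 and Remark 6 with $\mathcal X=\mathcal X_M$ and
$$\phi_\theta(y,u,\rho)=\min\big(1,\big|u-[y-\rho-\theta\psi(\rho)]_M\big|\big).$$
Since $|\phi_\theta-\phi_{\theta'}|\le|\theta-\theta'||\rho|$, a finite net makes the conclusion uniform in $\theta\in[0,G]$. At $\theta=\gamma_\lambda$ the expectation term is $\approx0$ by (8).

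The $i$th summand equals $\min(1,|r_i^{\rm LO}-r_i^*|)$ whenever $|y_i-r_i^*|\le M-1$. With high probability, for all $\lambda$, this fails for a fraction at most $C/(M-1)^2$ of the indices. Letting $n\to\infty$, then $\epsilon\to0$, then $M\to\infty$, we obtain
$$\frac1n\sum_i\min(1,|r_i^{\rm LO}-r_i^*|)\approx0.\tag{11}$$
Together with (10) and the bound $\sum_i(r_i^*)^2\le Cn$, this proves part 1.

**Part 2.** Replace $\ell$ by the test function $\min(\ell,M)$. By (3), this lowers $\mathrm{Err}_\lambda$ by at most $C/M$. It lowers $\mathrm{LO}_\lambda$ by a nonnegative amount with mean at most $C/M$. Part 1 therefore gives consistency at deterministic $\lambda$, and also $\mathrm{LO}_\lambda(\ell)\ge\mathrm{Err}_\lambda(\ell)-o_P(1)$ uniformly in $\lambda$. Hence
$$\mathrm{Err}_{\hat\lambda}(\ell)\le\min_k\mathrm{LO}_{\lambda_k}(\ell)+o_P(1)=\min_k\mathrm{Err}_{\lambda_k}(\ell)+o_P(1).$$
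By (9), the last minimum is within $o_\delta(1)$ of the infimum over $\Lambda$.

**Part 3.** We identify $\gamma_\lambda$ using a second-order Stein identity, as in [18]. Let $\chi(x,t)$ be $1_{\mathcal X_M}(x)$ times a smooth cutoff with values in $[0,1]$, equal to 1 on $[-M,M]$ and supported in $[-2M,2M]$. By Lemma 7, $\omega=\chi U_x'-\partial_t\chi$ is bounded.

Condition on $X$. Let $\partial_i=\partial/\partial y_i$, with adjoint $\partial_i^*=U_{x_i}'(y_i)-\partial_i$. For $g_i=\chi(Z_i)r_i$,
$$\partial_i^*g_i=\omega(Z_i)r_i-\chi(Z_i)(1-H_{ii}).$$
Since $\partial_j\partial_i^*=\partial_i^*\partial_j+1_{i=j}U_{x_i}''$, two integrations by parts give
$$\mathbb E\Big(\sum_i\partial_i^*g_i\Big)^2=\mathbb E\sum_iU_{x_i}''(y_i)g_i^2+\mathbb E\sum_{i,j}\partial_jg_i\,\partial_ig_j\le C_Mn.$$
The cutoffs remove all boundary terms, and the identity extends from smooth to Lipschitz $r$ by mollification. The bound uses $U_x''\le K$ and Lemma 4(c,d).

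By Chebyshev's inequality and a union bound, $n^{-1}\sum_i\partial_i^*g_i\to0$ uniformly over the $o(n)$ points of $\mathcal G$. On the other hand, Lemma 9, (8) and integration by parts in $y_0$ give
$$\frac1n\sum_i\omega(Z_i)r_i\approx\mathbb E_0\,\omega(Z_0)T_{\gamma_\lambda}(e_\lambda)=\mathbb E_0\frac{\chi(Z_0)}{1+\gamma_\lambda\ell''(T_{\gamma_\lambda}(e_\lambda))}\approx\frac1n\sum_i\frac{\chi(Z_i)}{1+\gamma_\lambda D_i}.$$
Both $1-H_{ii}$ and $(1+\gamma_\lambda D_i)^{-1}$ lie in $[0,1]$, and $\mathbb E(1-\chi)\le3K/M^4$. Letting $M\to\infty$ gives
$$\max_{\lambda\in\mathcal G}\Big|1-\frac{\operatorname{tr}H}n-\frac1n\sum_i\frac1{1+\gamma_\lambda D_i}\Big|\to0.$$
The function $\theta\mapsto n^{-1}\sum_i(1+\theta D_i)^{-1}$ has derivative at most $-\kappa/(1+\theta)^2$. Comparing with (1),
$$\max_{\lambda\in\mathcal G}|\hat\theta-\gamma_\lambda|\to0.\tag{12}$$
Part 3 and the statement about $r^{\rm AMP}$ now follow from (10) and (11). ∎

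## 6. Proof of Theorem 2, part 4

We must control the individual $H_{ii}$, although the curvature of $R$ at the fit depends on the data. Bellec [7, 8] does this by Gaussian conditioning. We instead prove a very small failure probability for each fixed curvature, and then show that the dependence on the data costs a factor of at most $n^{Cn}$. This resembles max-information bounds in adaptive data analysis [19].

Let $V\subset\mathbb R^p$ be a subspace with orthogonal projection $\Pi_V$. Let $Q$ be positive semidefinite on $V$, and let $D_i\in[\kappa,1]$ be weights. Define
$$\tilde x_i=\sqrt{D_i}\,\Pi_Vx_i,\qquad\mathsf M=Q+\sum_i\tilde x_i\tilde x_i^\top,\qquad h_i=\tilde x_i^\top\mathsf M^+\tilde x_i\in[0,1],$$
and the *imbalance*
$$\operatorname{Imb}=\inf_{\theta\ge0}\frac1n\sum_i\Big|1-h_i-\frac1{1+\theta D_i}\Big|.$$

### 6.1 A fixed curvature

**Lemma 12.** For every $\epsilon>0$ there is $\alpha>0$ such that the following holds for large $n$. For all deterministic $V$, $Q$ and $d:\mathbb R^{p+1}\to[\kappa,1]$, with $D_i=d(Z_i)$,
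$$\mathbb P\Big(\operatorname{Imb}>\epsilon,\ \sum_i\big||x_i|^2-p\big|\le\alpha n^2\Big)\le\alpha^{-1}4^nq_n(\alpha)^{\alpha^2n}.$$
The same bound holds for a sample of $n-1$ points.

*Proof.* Fix $\eta\in(0,1)$. On $V$ put
$$A_S=\Big(Q+\eta nI+\sum_{i\in S}\tilde x_i\tilde x_i^\top\Big)^{-1},$$
and extend it by zero to $\mathbb R^p$. Let $\theta=\operatorname{tr}A_{[n]}$, $h_i^\eta=\tilde x_i^\top A_{[n]}\tilde x_i\le h_i$, and
$$\iota=\frac1n\sum_i\big|1-h_i^\eta-(1+\theta D_i)^{-1}\big|.$$

*Removing $\eta$.* Since $\sum_i\tilde x_i\tilde x_i^\top\preceq\mathsf M$,
$$\sum_i(h_i-h_i^\eta)\le\operatorname{tr}\,\mathsf M(\mathsf M^+-A_{[n]})\le\eta n\theta.$$
The same sum is also at most $\sum_i(1-h_i^\eta)\le n\iota+n/(\kappa\theta)$. Taking the smaller bound,
$$\operatorname{Imb}\le2\iota+\sqrt{\eta/\kappa}.\tag{13}$$

*A deterministic bound.* Split the sample into blocks $\mathcal B$ of size between $\alpha n$ and $2\alpha n$. For $i\in\mathcal B$ put
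$$a_i=x_i^\top A_{\mathcal B^c}x_i,\qquad a_i'=x_i^\top A_{\mathcal B^c\cup\{j\in\mathcal B:\,j<i\}}\,x_i\le a_i.$$
Let $\mathsf W=I+(\tilde x_i^\top A_{\mathcal B^c}\tilde x_j)_{i,j\in\mathcal B}$, with Cholesky factorization $\mathsf L\mathsf L^\top$. Let $\mathsf L_0$ be the diagonal part of $\mathsf L$. The Woodbury and determinant identities give
$$(\mathsf W^{-1})_{ii}=1-h_i^\eta,\qquad\mathsf W_{ii}=1+D_ia_i,\qquad\mathsf L_{ii}^2=1+D_ia_i'.$$
Both $\mathsf L^{-1}$ and $\mathsf L_0^{-1}$ have operator norm at most 1. So
$$\sum_{i\in\mathcal B}\Big|1-h_i^\eta-\frac1{1+D_ia_i'}\Big|=\|\mathsf L^{-1}-\mathsf L_0^{-1}\|_F^2\le\|\mathsf L-\mathsf L_0\|_F^2=\sum_{i\in\mathcal B}D_i(a_i-a_i').\tag{14}$$

*Probability.* Call $i$ *bad* if $a_i$ or $a_i'$ differs from the trace of its matrix by more than $\alpha/\eta$. Given the data outside $\mathcal B$ and the earlier data in $\mathcal B$, this has probability at most $2q_n(\alpha)$. By a union bound over subsets, the probability that some block has more than $\alpha|\mathcal B|$ bad indices is at most $\alpha^{-1}4^nq_n(\alpha)^{\alpha^2n}$.

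Suppose no block does, and that $\sum_i||x_i|^2-p|\le\alpha n^2$. Each of the two matrices differs from $A_{[n]}$ by a matrix of rank at most $2\alpha n$ and norm at most $1/(\eta n)$. So for good $i$, both $a_i$ and $a_i'$ are within $3\alpha/\eta$ of $\theta$. There are at most $\alpha n$ bad indices, and for them
$$\sum a_i\le\sum\frac{|x_i|^2}{\eta n}\le\frac{(K+1)\alpha n}\eta.$$
Thus (14) gives $\iota\le C\alpha/\eta$. In (13), choose $\eta$ small and then $\alpha$ small. ∎

### 6.2 The curvature at the fit

**Claim.** For each $\epsilon>0$, with high probability, every $\lambda\in\mathcal G$ admits a pair $(V,Q)$ such that, with $D_i=\ell''(r_i)$, we have $H_{ii}=h_i$ for all $i$ and $\operatorname{Imb}\le2\epsilon$.

*Proof under (A5b).* Tibshirani and Taylor [20] show that, for every $X$ and almost every $\mathbf y$, $H$ is the orthogonal projection onto $XV$, where $V$ is the null space of a subset of the rows of $B$. There are at most $2^{Kn}$ such spaces. Apply Lemma 12 with $Q=0$, together with (4) and a union bound.

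*Proof under (A5a).* Fix $\lambda$, and let $\pi$ be the proximal map of $\lambda R$. For almost every $z$ it has a symmetric Jacobian $P$ with $0\preceq P\preceq I$. At such $z$ put
$$V_z=\operatorname{range}P,\qquad Q_z=(P|_{V_z})^{-1}-I,\qquad d_z(x,y)=\ell''(y-x^\top\pi(z)).$$
The point $\hat z=\hat\beta_\lambda+X^\top\psi(r)$ satisfies $\pi(\hat z)=\hat\beta_\lambda$.

*Step 1: one observation spreads out $\hat z$.* Fix $j$ and condition on the other observations. For $z\in\mathbb R^p$ and $s\ne0$, define
$$\xi(z,s)=\frac{z-\pi(z)-\sum_{i\ne j}\psi(y_i-x_i^\top\pi(z))\,x_i}{\psi(s)},\qquad\Psi(z,s)=\big(\xi,\ s+\xi^\top\pi(z)\big).$$
The map $\Psi$ is locally Lipschitz, and $Z_j=\Psi(\hat z,r_j)$ whenever $r_j\ne0$. The point $Z_j$ has density at most $\sqrt K\,n^{Kn}$. The area formula gives $\operatorname{vol}\Psi(E)\le\int_E|\det\nabla\Psi|$ for measurable $E$, with two consequences.

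First, almost surely on $\{r_j\ne0\}$, the matrix $P$ exists at $\hat z$ and $\nabla\Psi(\hat z,r_j)$ is invertible.

Second, suppose $\sum_{i\ne j}|Z_i|^2\le n^3$, and let $\mathcal K=\{|z|\le n^3,\ n^{-1}\le|s|\le n\}$. On $\mathcal K$ we have $\|\nabla\Psi\|\le n^C$. So for any set $E\subset\mathbb R^p$ determined by the other observations,
$$\mathbb P\big(\hat z\in E,\ (\hat z,r_j)\in\mathcal K\ \big|\ (Z_i)_{i\ne j}\big)\le n^{Cn}\operatorname{vol}(E).\tag{15}$$

*Step 2: the formula for $H$.* Work on $\{r_j\ne0\}$, and let $D=\operatorname{diag}(D_i)$. If $z$ is a zero of
$$\Theta(z,\mathbf y)=z-\pi(z)-X^\top\psi(\mathbf y-X\pi(z)),$$
then $\pi(z)$ is a minimizer for the response $\mathbf y$. At $\hat z$, the derivative of $\Theta$ in $z$ is $\mathsf J=I-P+X^\top DXP$.

This matrix is invertible. If $\mathsf Ju=0$, taking the inner product with $Pu$ gives $XPu=0$, and then $(I-P)u=0$. These two identities put $(u,0)$ in the kernel of $\nabla\Psi(\hat z,r_j)$, so $u=0$.

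For $e\in\mathbb R^n$ put $u_0=\mathsf J^{-1}X^\top De$. As $t\to0$, the continuous map
$$u\mapsto u-t^{-1}\mathsf J^{-1}\Theta(\hat z+t(u_0+u),\,\mathbf y+te)$$
sends the unit ball into a ball of radius $o(1)$ about the origin. By Brouwer's theorem, $\Theta(\cdot,\mathbf y+te)$ has a zero of the form $\hat z+tu_0+o(t)$. Fitted values are unique, so $H=XP\mathsf J^{-1}X^\top D$.

With $V=V_{\hat z}$ and $Q=Q_{\hat z}$ we have $\Pi_V\mathsf J=\mathsf MP$. Hence $\mathsf M$ is invertible on $V$, and $P\mathsf J^{-1}=\mathsf M^{-1}\Pi_V$. Thus $H_{ii}=h_i$.

*Step 3: the imbalance.* Let $E$ be the set of $z$ with $|z|\le n^3$ for which the sample without $j$, with $(V_z,Q_z,d_z)$, lies in the event of Lemma 12. By Fubini's theorem,
$$\mathbb E\operatorname{vol}(E)\le(2n^3)^p\,\alpha^{-1}4^nq_n(\alpha)^{\alpha^2n}.$$
By (A5a), this is eventually smaller than $n^{-C'n}$ for every $C'$. So the expectation of the bound (15) tends to zero, even after summing over $j$ and $\lambda\in\mathcal G$.

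With high probability $\sum_i|Z_i|^2\le n^3$ and, by (4), $\sum_i||x_i|^2-p|\le\alpha n^2$. By (A4) and Lemma 4(c), with high probability every $\lambda$ has an index $j$ with $(\hat z,r_j)\in\mathcal K$. For that $j$, the imbalance without point $j$ is therefore at most $\epsilon$.

Restoring point $j$ does not increase any other $h_i$ and does not decrease $\sum_ih_i$. To see this, replace $Q$ by $Q+tI$, use $\sum_ih_i=\dim V-\operatorname{tr}(Q+tI)(\mathsf M+tI)^{-1}$, and let $t\downarrow0$. The other $h_i$ thus change by at most $h_j\le1$ in total, and the imbalance changes by at most $2/n$. This proves the claim. ∎

*Conclusion of part 4.* For any $\theta$, the differences $(1+\theta D_i)^{-1}-(1+\hat\theta D_i)^{-1}$ all have the same sign. By (1), their absolute values sum to at most $\sum_i|1-H_{ii}-(1+\theta D_i)^{-1}|$. The claim therefore gives
$$\max_{\lambda\in\mathcal G}\frac1n\sum_i\Big|1-H_{ii}-\frac1{1+\hat\theta D_i}\Big|\to0.$$
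By (12), $\hat\theta\le G+1$ on the whole grid with high probability. So $H_{ii}/(D_i(1-H_{ii}))=\hat\theta+o(1)$ for all but a vanishing fraction of the indices. Since $|r|^2\le Cn$,
$$\max_{\lambda\in\mathcal G}\frac1n\sum_i\min(1,|r_i^{\rm ALO}-r_i^{\rm AMP}|)\to0.$$
Part 4 and the statement about $r^{\rm ALO}$ follow from (10)–(12). ∎

## 7. Proof of Corollary 3

Change variables so that $\Sigma=I$. With high probability $|\mathbf y|\le C\sqrt n$ and $\|X\|\le C\sqrt n$. Comparing with $\beta=0$, every full-sample or leave-one-out minimizer then satisfies $|X_S\beta|\le C\sqrt n$ and $\lambda R(\beta)\le Cn$, where $X_S$ is its design matrix. Given $X$, the vector $\mathbf y$ has density at most $K^{n/2}$.

**(a)** By [21], each of these $n+1$ design matrices has smallest singular value at least $c\sqrt n$, except with exponentially small probability. This bounds the minimizers. The vectors of norm at most $C\sqrt n$ that lie within $\epsilon\sqrt n$ of the column space of $X$ have volume at most $C^n\epsilon^{n/K}$. For a small constant $\epsilon$, this gives $\inf_\lambda|r_\lambda|\ge\epsilon\sqrt n$ with high probability.

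For the whole path, apply Theorem 2 on $[n^{-K-2},n^{2K+2}]$. Below this interval, $cn|\beta_{S,\lambda}-\beta_{S,0}|^2\le\lambda R(\beta_{S,0})\le Cn^{-2}$. Above it, $R(\beta_{S,\lambda})\le Cn^{-2K-1}$, so $|\beta_{S,\lambda}|\le1/n$ for large $n$. Since $\max_i|x_i|\le C\sqrt n$, outside the interval the leave-one-out predictions and the risk are uniformly within $o(1)$ of their values at the nearest endpoint.

**(b)** Let $\mathcal T_\epsilon=\{|\beta|\le1,\ \lambda_-R(\beta)\le\epsilon n\}$. The matrix deviation inequality [22] states that, with probability at least $1-2e^{-u^2}$,
$$\sup_{\beta\in\mathcal T_\epsilon}\Big||X_S\beta|-\sqrt{|S|}\,|\beta|\Big|\le C\big(\sqrt n\,W_n(\epsilon)+u\big).$$
Take $\epsilon=\epsilon_0$ and $u/\sqrt n$ to be small constants. Then with high probability $|X_S\beta|\ge\sqrt n/2$ for all unit vectors $\beta\in\mathcal T_{\epsilon_0}$ and all $n+1$ designs. By homogeneity,
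$$|\beta|\le\max\Big(\frac{2|X_S\beta|}{\sqrt n},\ \frac{\lambda_-R(\beta)}{\epsilon_0n}\Big)\quad\text{for all }\beta.$$
This bounds the minimizers.

Suppose $|r_\lambda|\le\epsilon\sqrt n$ for some $\lambda\ge\lambda_-$. For a seminorm, the optimality condition gives $\lambda R(\hat\beta_\lambda)=\psi(r)^\top X\hat\beta_\lambda\le C\epsilon n$. So $\hat\beta_\lambda\in C\mathcal T_\epsilon$. By Sudakov's inequality, this set is covered by $e^n$ balls of radius $CW_n(\epsilon)$. Hence $\mathbf y$ lies in one of $e^n$ balls of radius $C(W_n(\epsilon)+\epsilon)\sqrt n$ whose centers depend only on $X$. This has probability at most $[C(W_n(\epsilon)+\epsilon)]^n$, which tends to zero for small $\epsilon$.

For the two examples, return to the original coordinates. For the Lasso, split the coordinates of $\Sigma^{1/2}g$ at level $t$. This gives $W_n(\epsilon)\le t\epsilon/c+Ce^{-t^2/(4K)}$, and we take $t=\epsilon^{-1/2}$. For the nuclear norm, the expected operator norm of $\Sigma^{1/2}g$, viewed as a matrix, is at most $C\sqrt{d_1+d_2}$, so $W_n(\epsilon)\le C\epsilon/c$. In both cases all fits vanish for $\lambda\ge n^2$, because $|X_S^\top\psi(\mathbf y_S)|\le Cn$. So it suffices to apply Theorem 2 on $[\lambda_-,n^2]$. ∎
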